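\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry,booktabs,tabularx}
\usepackage{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PAV}{\textsf{\textup{PAV}}}
\DeclareMathOperator{\OPT}{\textsf{\textup{OPT}}}
\newcommand{\EJRplus}{\textup{EJR$+$}}
\newcommand{\fPO}{\textup{fPO}}
\newcommand{\PO}{\textup{PO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Representative and Approximately Efficient Committees:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proportional approval voting (PAV) selects committees that are representative and efficient, but it is NP-hard to compute. Peters, Vaish, and Yadav (2026) proved that a polynomial-time \emph{round-and-swap} algorithm retains many of its guarantees. The output satisfies \EJRplus{}, weak Pareto optimality, $(1+\eps)$-Pareto optimality for every $\eps>0$, and $\alpha^\star$-fractional Pareto optimality, and it attains a $\gamma^\star$ fraction of the optimal PAV score. With $h(z)=\int_0^z\frac{1-e^{-y}}{y}\,dy$, the constants are $\alpha^\star=h^{-1}(1)=1.3450\ldots$ and $\gamma^\star=h(1)=0.7965\ldots$.

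We give a short, self-contained proof of this theorem, for the same algorithm and with the same constants. Both approximation factors come from one inequality for the harmonic numbers, $h(zt)\ge h(z)H_t$ for $0\le z\le\alpha^\star$, which follows from a change of variables and needs no numerical estimates. The two integral Pareto guarantees come from the concavity of one linear fractional function.
\end{abstract}

\section{Introduction}

In an approval-based committee election, each of $n$ voters names a set $A_i$ of candidates that she approves, and a committee $W$ of $k$ candidates must be chosen. \emph{Proportional Approval Voting} (PAV), due to \citet{Thiele}, chooses a committee that maximizes
\[
\PAV(W)=\sum_{i=1}^n H_{|W\cap A_i|},\qquad\text{where } H_t=1+\frac12+\dots+\frac1t .
\]
Such a committee is Pareto optimal (\PO{}), and it satisfies the proportionality axiom \EJRplus{} \citep{ABC,BP}. These properties are expensive to combine: \citet{Dong} showed that it is NP-hard to find a \PO{} committee satisfying even the weaker axiom of justified representation (JR). Unless $\mathrm{P}=\mathrm{NP}$, a polynomial-time rule that is proportional must therefore give up some efficiency.

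\subsection*{Measuring Efficiency}

\citet{PVY} measure this loss in three ways. The first is to relax \PO{}, by excluding only those committees that make every voter strictly better off (weak \PO{}) or that multiply every utility by at least $1+\eps$. The second is to compare with \emph{fractional} committees: a committee is $\alpha$-\fPO{} if no fractional committee dominates it by a factor of $\alpha$. The third is to compare the PAV score with the optimum.

Their main theorem says that one polynomial-time algorithm does well on all three measures while satisfying \EJRplus{}. Its \fPO{} factor $\alpha^\star$ equals the worst-case factor of PAV itself \citep[Theorem~3.6]{PVY}, and its score ratio $\gamma^\star$ is optimal unless $\mathrm{P}=\mathrm{NP}$ \citep{DMMS}.

\subsection*{Our Contributions}

We give a simpler proof of this theorem (Theorem~\ref{thm:main}). The algorithm maximizes the concave function $\Psi(x)=\sum_i h(u_i(x))$ of the voters' utilities, rounds the solution, and then performs improving swaps. As in the original proof, we show that the output is locally optimal and has PAV score above $\max\Psi$, and we deduce everything from these two facts. The simplification is in the estimates that carry out this plan; Table~\ref{tab:comparison} compares them.

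\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.3\textwidth}@{}}
\toprule
Step & \citet{PVY} & This paper\\
\midrule
Factors $\gamma^\star$ and $\alpha^\star$ & Two separate term-by-term estimates; the second uses a Taylor bound for $\alpha^\star$, numerical bounds on $e^{-4/3}$ and $\ln 2$, and a case distinction (Lemmas 2.2, 2.3) & One change of variables (Lemma~\ref{lem:scaling})\\
Weak and $(1+\eps)$-\PO{} & An expansion into seven nonnegative monomials (Theorem 3.1) & One secant inequality (Lemma~\ref{lem:local})\\
Rounding slack & Comparison with Poisson variables, then Cauchy--Schwarz over the candidates (Lemmas 2.1, 3.7) & AM--GM, with the slack taken from one voter (Lemma~\ref{lem:slack})\\
\bottomrule
\end{tabularx}
\caption{The three estimates behind the theorem. Numbers in the middle column refer to the original paper.}
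\label{tab:comparison}
\end{table}

\paragraph{One Inequality for Both Factors.}
Our main observation is that $h(zt)\ge h(z)H_t$ for all integers $t\ge0$ and all $z\in[0,\alpha^\star]$. The case $z=1$ gives the score approximation, and the case $z=\alpha^\star$ gives fractional Pareto optimality. The proof uses the defining equation $h(\alpha^\star)=1$ and never the numerical value of $\alpha^\star$.

\paragraph{Efficiency of Local Optima.}
The Pareto guarantees rest on a lower bound for what a voter gains from a family of swaps. We observe that this gain is at least the value of an extended secant line of a concave function, from which the bound can be read off.

\medskip
We use no earlier result as a black box. In particular, we include the standard arguments for \EJRplus{}, for pipage rounding, and (in Appendix~\ref{app:FW}) for solving the concave program.

\subsection*{Related Work}

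The closest work is that of \citet{PVY}, to whom the theorem, the algorithm, and the plan of the proof are due. We also take two ideas from their estimates. One is to sum over all swaps between two committees and bound each voter's share separately. The other is to absorb the optimization error using the second-order term of $\ln(1-z)$. Their proof, like ours, uses Euler's integral for $H_t$.

The ratio $\gamma^\star$ was first achieved by \citet{DMMS}, who round a linear program. \citet{BFF} extended this to concave coverage problems, and \citet{FLZ} study faster algorithms for those problems. The case $z=1$ of Lemma~\ref{lem:scaling} appears in the first two of these papers, and the case $z=\alpha^\star$ is Lemma~2.3 of \citet{PVY}. The common generalization and its proof are, to our knowledge, new. Without its slack term, Lemma~\ref{lem:slack} is a special case of the Bernoulli--Poisson comparison of \citet{BFF}.

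Pipage rounding is due to \citet{AS} and was developed for submodular functions by \citet{CCPV}. Our use of a product formula together with AM--GM follows the treatment of maximum coverage by Ageev and Sviridenko. The swap argument for proportionality comes from \citet{ABC,AEH} and \citet{BP}.

Finally, \citet{BBF} study exact \fPO{} in committee elections, and \citet{JLT} show that it is incompatible with JR. \citet{BGP} give a polynomial-time algorithm for core-stable committees that satisfy \EJRplus{} and weak \PO{}. Their result concerns stability rather than the two approximation factors considered here.

\section{Preliminaries}

\paragraph{Problem instance.}
There is a set $N$ of $n\ge1$ voters, a set $C$ of $m$ candidates, and a committee size $k$ with $2\le k<m$. Voter $i$ approves a nonempty set $A_i\subseteq C$.

\paragraph{Committees and utilities.}
A \emph{committee} is a set $W\subseteq C$ of size $k$. A \emph{fractional committee} is a vector $x\in[0,1]^C$ with $\sum_c x_c=k$, and we identify $W$ with its indicator vector $\one_W$. Utilities are $u_i(x)\coloneqq\sum_{c\in A_i}x_c$, so that $u_i(W)=|W\cap A_i|$. We say that $W$ \emph{represents} $i$ if $u_i(W)\ge1$.

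\paragraph{Efficiency notions.}
A fractional committee $x$ \emph{$\alpha$-dominates} $W$ if $u_i(x)\ge\alpha\,u_i(W)$ for all $i$, with at least one strict inequality. We call $W$ \emph{$\alpha$-\fPO{}} if no fractional committee $\alpha$-dominates it, and \emph{$\alpha$-\PO{}} if no committee does. It is \emph{weakly \PO{}} if no committee gives every voter strictly higher utility.

\paragraph{Representation.}
A committee $W$ violates \EJRplus{} if, for some $\ell\in\{1,\dots,k\}$ and some $c\in C\setminus W$, there is a set $S$ of at least $\ell n/k$ voters who all approve $c$ and all have $u_i(W)<\ell$.

\paragraph{PAV and local PAV.}
Let $\PAV(W)\coloneqq\sum_i H_{u_i(W)}$, where $H_0=0$, and let $\OPT$ be the largest score of a committee. A \emph{swap} replaces one member of $W$ by a nonmember. A committee is \emph{$\tau$-local PAV} if every swap raises its score by less than $\tau$. We will use Euler's formula: for an integer $t\ge0$,
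\begin{equation}\label{eq:euler}
H_t=\int_0^1 g_t(s)\,ds,\qquad\text{where}\quad g_t(s)\coloneqq\frac{1-(1-s)^t}{s}=\sum_{j=0}^{t-1}(1-s)^j .
\end{equation}
The last expression shows that $g_t$ is nonincreasing on $[0,1]$.

\paragraph{The function $h$ and the constants $\alpha^\star$ and $\gamma^\star$.}
For $z\ge0$, let
\[
h(z)\coloneqq\int_0^z\frac{1-e^{-y}}{y}\,dy .
\]
Since $h'(z)=\int_0^1e^{-sz}\,ds$, we have $0<h'\le1$ and $-\frac12\le h''<0$. Thus $h$ is increasing and concave, and
\begin{equation}\label{eq:hbounds}
1-e^{-z}=z\,h'(z)\le h(z)\le z .
\end{equation}
The function $h$ is unbounded, so there is a unique $\alpha^\star$ with $h(\alpha^\star)=1$, and \eqref{eq:hbounds} gives $\alpha^\star\ge1$. Let $\gamma^\star\coloneqq h(1)$. The following lemma is the source of both approximation factors.

\begin{lemma}[Scaling inequality]\label{lem:scaling}
For every $z\in[0,\alpha^\star]$ and every integer $t\ge0$,
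\[
h(zt)\ge h(z)\,H_t .
\]
\end{lemma}

\begin{proof}
For $0\le y\le z$ we have $1-e^{-y}\le h(y)\le1$. Since $g_t$ is nonincreasing on $[0,1]$,
\[
h(zt)=\int_0^z\frac{1-e^{-ty}}{y}\,dy
=\int_0^z g_t(1-e^{-y})\,h'(y)\,dy
\ge\int_0^z g_t(h(y))\,h'(y)\,dy
=\int_0^{h(z)}g_t(s)\,ds .
\]
For the same reason, the average of $g_t$ over an initial segment of $[0,1]$ is at least its average $H_t$ over all of $[0,1]$. Hence the last integral is at least $h(z)H_t$.
\end{proof}

\paragraph{The multilinear extension and pipage rounding.}
For $x\in[0,1]^C$, define
\begin{equation}\label{eq:F}
F(x)\coloneqq\sum_{i\in N}\int_0^1\Bigl(1-\prod_{c\in A_i}(1-sx_c)\Bigr)\frac{ds}{s}.
\end{equation}
This function is affine in each coordinate, and by \eqref{eq:euler} it agrees with $\PAV$ on indicator vectors. It is therefore the multilinear extension of $\PAV$. Each integrand is a polynomial in $s$, so $F$ can be evaluated exactly at rational points in polynomial time.

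\begin{proposition}[Pipage rounding; \citealp{AS,CCPV}]\label{prop:pipage}
Given a rational fractional committee $x$, pipage rounding finds in polynomial time a committee $W_0$ with $\PAV(W_0)\ge F(x)$.
\end{proposition}

\begin{proof}
If $x$ is not integral, it has two fractional coordinates $c$ and $c'$. Add $\theta$ to $x_c$ and subtract $\theta$ from $x_{c'}$. Each product in \eqref{eq:F} is then either affine in $\theta$ or a nonnegative multiple of the concave function $(1-sx_c-s\theta)(1-sx_{c'}+s\theta)$. So $F$ is convex in $\theta$, and moving to the better end of the feasible interval does not decrease it. Each such move makes another coordinate integral and keeps the common denominator of $x$. After at most $m$ moves we reach a committee.
\end{proof}

\section{Results}

We first treat locally optimal committees (Section~\ref{sec:local}), then the concave surrogate (Section~\ref{sec:surrogate}), and finally the algorithm (Section~\ref{sec:algorithm}).

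\subsection{Results for Local PAV}\label{sec:local}

Part~(b) of the next lemma will give weak \PO{} and $(1+\eps)$-\PO{} at once.

\begin{lemma}[Properties of local PAV]\label{lem:local}
Let $0<\tau\le1/k^2$, and let $W$ be a $\tau$-local PAV committee that represents at least one voter. Then
\begin{enumerate}
\item[\textup{(a)}] $W$ satisfies \EJRplus{}, and
\item[\textup{(b)}] no committee gives strictly higher utility to all the voters that $W$ represents.
\end{enumerate}
\end{lemma}

\begin{proof}
Take nonempty sets $X\subseteq C\setminus W$ and $Y\subseteq W$, and consider the $|X||Y|$ swaps that replace a member of $Y$ by a member of $X$. For a voter $i$, write $u=u_i(W)$, $a=|A_i\cap X|$, and $b=|A_i\cap Y|$. Summed over these swaps, her term in the PAV score changes by
\[
\Gamma_i=\frac{a\,(|Y|-b)}{u+1}-\frac{b\,(|X|-a)}{u},
\]
where the second fraction is $0$ if $u=0$. Local optimality gives
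\begin{equation}\label{eq:swaps}
\sum_{i\in N}\Gamma_i<\frac{|X||Y|}{k^2}.
\end{equation}

\noindent\emph{(a)} Suppose that $\ell$, $c$, and $S$ witness a violation, and take $X=\{c\}$ and $Y=W$. Then $\Gamma_i=\frac{k+1}{u+1}-1$ if $c\in A_i$, and $\Gamma_i\ge-1$ otherwise. Since $u+1\le\ell$ for the voters in $S$, we get $\sum_i\Gamma_i\ge|S|\frac{k+1}{\ell}-n\ge\frac nk$, contradicting \eqref{eq:swaps}.

\medskip
\noindent\emph{(b)} Suppose that $W'$ is such a committee. Take $X=W'\setminus W$ and $Y=W\setminus W'$, both of size $r\ge1$. Unrepresented voters have $\Gamma_i\ge0$. A represented voter has $a\ge b+1$, so she disapproves $d\coloneqq r-b\ge1$ members of $Y$; in particular, $u+d\le k$. The function
\[
\varphi(z)\coloneqq\frac{b+z}{u+z}=1-\frac{u-b}{u+z}
\]
is concave on $[0,\infty)$ because $b\le u$. At $z=d$ it therefore lies below the secant line through $z=0$ and $z=1$, and so
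\[
\Gamma_i\ge\frac{(b+1)\,d}{u+1}-\frac{b\,(d-1)}{u}
=\varphi(0)+d\bigl(\varphi(1)-\varphi(0)\bigr)
\ge\varphi(d)=\frac{r}{u+d}\ge\frac rk .
\]
Some voter is represented, so $\sum_i\Gamma_i\ge r/k\ge r^2/k^2$, contradicting \eqref{eq:swaps}.
\end{proof}

\subsection{Results for the Concave Surrogate}\label{sec:surrogate}

Let $\Psi(x)\coloneqq\sum_i h(u_i(x))$, and let $\Psi^\star$ be its maximum over fractional committees. The next lemma says that $F$ exceeds $\Psi$ by enough to pay for maximizing $\Psi$ only approximately.

\begin{lemma}[Rounding slack]\label{lem:slack}
If $x$ is a fractional committee with $\Psi(x)\ge\frac12$, then
\[
F(x)>\Psi(x)+\frac{1}{64n^2m}.
\]
\end{lemma}

\begin{proof}
Voters with $u_i(x)=0$ contribute nothing to $F$ or $\Psi$. For any other voter $i$, substitute $y=s\,u_i(x)$ in \eqref{eq:F}, noting that $y\le k<m$. Pad the product with ones until it has $m$ factors. The AM--GM inequality and the bound $\ln(1-z)\le-z-z^2/2$ give
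\[
\prod_{c\in A_i}(1-sx_c)\le\Bigl(1-\frac ym\Bigr)^m\le e^{-y-y^2/(2m)}.
\]
Hence her term in $F(x)$ is at least
\[
h(u_i(x))+\int_0^{u_i(x)}e^{-y}\,\frac{1-e^{-y^2/(2m)}}{y}\,dy .
\]
The integrand is nonnegative. For $0<y\le\frac12$ it exceeds $\frac{y}{8m}$, because $e^{-y}>\frac12$ and $1-e^{-z}\ge z/2$ on $[0,1]$. Since $h(z)\le z$, some voter has $u_i(x)\ge\frac1{2n}$, and her integral alone exceeds $\int_0^{1/(2n)}\frac{y}{8m}\,dy=\frac1{64n^2m}$.
\end{proof}

\subsection{The Round-and-Swap Algorithm}\label{sec:algorithm}

Algorithm~\ref{alg:main} has two parameters, which we take to be reciprocals of integers. With $\eta=\frac1{1024n^2mk^2}$ and $\tau=\frac1{2k^2}$ it is the algorithm of \citet{PVY}, and the theorem below is then their Theorem~3.8.

\begin{algorithm}[t]
\caption{Round and Swap \citep{PVY}}\label{alg:main}
\DontPrintSemicolon
\KwIn{An election, an accuracy $\eta>0$, and a threshold $\tau>0$.}
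Find a rational fractional committee $\widehat x$ with $\Psi(\widehat x)\ge\Psi^\star-\eta$.\;
Let $W$ be the result of pipage rounding $\widehat x$ with respect to $F$.\;
\lWhile{some swap raises $\PAV(W)$ by at least $\tau$}{perform it}
\Return{$W$}\;
\end{algorithm}

\begin{theorem}[\EJRplus{}, $\alpha^\star$-\fPO{}, and $\gamma^\star$-PAV in polynomial time]\label{thm:main}
Let $\eta\le\frac1{64n^2m}$ and $\tau\le\frac1{k^2}$. Algorithm~\ref{alg:main} runs in time polynomial in $n$, $m$, $1/\eta$, and $1/\tau$. Its output $W$ satisfies \EJRplus{}, $\alpha^\star$-\fPO{}, weak \PO{}, and $(1+\eps)$-\PO{} for every $\eps>0$, and $\PAV(W)\ge\gamma^\star\OPT$.
\end{theorem}

\begin{proof}
The first step is a smooth concave maximization and takes polynomial time (Appendix~\ref{app:FW} gives a routine implementation). So does the second step, by Proposition~\ref{prop:pipage}. Scores lie in $[0,nH_k]$, so there are at most $nH_k/\tau$ swaps.

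Some committee represents a voter, so $\Psi^\star\ge h(1)\ge1-1/e$ by \eqref{eq:hbounds}, and thus $\Psi(\widehat x)\ge\frac12$. Swaps only raise the score, so Proposition~\ref{prop:pipage} and Lemma~\ref{lem:slack} give
\begin{equation}\label{eq:key}
\PAV(W)\ge F(\widehat x)>\Psi(\widehat x)+\eta\ge\Psi^\star .
\end{equation}

\noindent\emph{Representation and integral efficiency.}
The output is $\tau$-local PAV, and by \eqref{eq:key} it represents a voter. Lemma~\ref{lem:local}(a) gives \EJRplus{}. A committee witnessing a failure of weak \PO{} or of $(1+\eps)$-\PO{} would strictly improve every represented voter, which Lemma~\ref{lem:local}(b) rules out.

\medskip
\noindent\emph{The two approximation factors.}
Let $z\in[0,\alpha^\star]$, and suppose that a fractional committee $x$ and a committee $V$ satisfy $u_i(x)\ge z\,u_i(V)$ for all $i$. By \eqref{eq:key} and Lemma~\ref{lem:scaling},
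\[
\PAV(W)>\Psi(x)\ge\sum_{i\in N}h\bigl(z\,u_i(V)\bigr)\ge h(z)\PAV(V).
\]
Taking $z=1$, $V$ optimal, and $x=\one_V$ gives $\PAV(W)>\gamma^\star\OPT$. If some $x$ were to $\alpha^\star$-dominate $W$, then taking $z=\alpha^\star$ and $V=W$ would give $\PAV(W)>\PAV(W)$. Hence $W$ is $\alpha^\star$-\fPO{}.
\end{proof}

\begin{remark}[Global PAV]
The last part of the proof applies to every committee whose score exceeds $\Psi^\star$. By \eqref{eq:key}, this includes every PAV-optimal committee, so we also recover the upper bound in Theorem~3.6 of \citet{PVY}: PAV is $\alpha^\star$-\fPO{}.
\end{remark}

\section{Conclusion and Future Directions}

The two constants of the round-and-swap theorem come from evaluating one inequality at two points. The range of that inequality cannot be enlarged. For fixed $z>0$, both $h(zt)$ and $H_t$ equal $\ln t+O(1)$, so $h(zt)\ge h(z)H_t$ can hold for all $t$ only if $h(z)\le1$. Thus $\alpha^\star$ is exactly the largest $z$ for which it holds.

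\citet{PVY} ask for the smallest $\alpha$ such that JR and $\alpha$-\fPO{} are always compatible, and our proof does not improve their bound. Since $\alpha^\star$ is tight for PAV itself, a better bound would need a reason for efficiency other than a high PAV score.

\section*{Usage of Artificial Intelligence}
The proofs and the text of this paper were produced by an AI system. They have not been formally verified.

\appendix

\section{Omitted Material from Section~\ref{sec:algorithm}}\label{app:FW}

For the first step of the algorithm, \citet{PVY} appeal to standard convex optimization, and any such method would serve here too. For completeness, we check that the method of \citet{FW} works, following its usual analysis \citep[see][]{Jaggi}.

Start from any committee $x^0$, and let $T=(nk^2/\eta)^2$. In round $t=1,\dots,T$, put $p_i=h'(u_i(x^{t-1}))$ and compute rationals $w_i$ with $|w_i-p_i|\le\frac{\eta}{2nk}$. For this, $O(k+\log(n/\eta))$ terms of the series $h'(z)=\sum_{j\ge0}(-z)^j/(j+1)!$ suffice. Let $V_t$ consist of $k$ candidates with the largest values of $\sum_{i:\,c\in A_i}w_i$, and set
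\[
x^t=\Bigl(1-\frac1t\Bigr)x^{t-1}+\frac1t\,\one_{V_t}.
\]
Then $x^t$ is the average of $t$ committees, so it is a fractional committee with denominator $t$, and each round takes polynomial time.

Let $x^\star$ maximize $\Psi$, and write $D_t=\Psi^\star-\Psi(x^t)$. The committee $V_t$ maximizes $\sum_i w_iu_i(\cdot)$ over all fractional committees, and utilities lie in $[0,k]$. Together with the concavity of $h$, this gives
\[
\sum_i p_i\bigl(u_i(V_t)-u_i(x^{t-1})\bigr)
\ge\sum_i p_i\bigl(u_i(x^\star)-u_i(x^{t-1})\bigr)-\frac\eta2
\ge D_{t-1}-\frac\eta2 .
\]
In round $t$ each utility changes by at most $k/t$. Since $h''\ge-\frac12$, Taylor's theorem yields
\[
D_t\le D_{t-1}-\frac1t\Bigl(D_{t-1}-\frac\eta2\Bigr)+\frac{nk^2}{4t^2},
\qquad\text{that is,}\qquad
tD_t\le(t-1)D_{t-1}+\frac\eta2+\frac{nk^2}{4t}.
\]
Summing over $t$ and using $H_T\le2\sqrt T$, we obtain $D_T\le\frac\eta2+\frac{nk^2}{2\sqrt T}=\eta$. So we may take $\widehat x=x^T$.

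\end{document}
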